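\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\spr}{\mathrm{Spr}}

\begin{document}
\title{Consistent reconstruction of the endpoint of planar Brownian motion from its angular occupation measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion started at the origin runs for unit time, and an observer records only how long it spends in each direction. Pemantle, Peres, Pitman and Yor \cite{PPPY} showed that, in dimension three or more, this record determines the range and the endpoint. They conjectured that in the plane it does not determine even the direction of the endpoint. We disprove this conjecture: the planar range and endpoint can both be reconstructed almost surely. The proof resembles the method of well-spread observations used by Fan and Roch \cite{FR} for root reconstruction on trees, and comes with error bounds. As a further application, we show that in any dimension the histogram of a single suitable real function of the path determines its range.
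\end{abstract}

\section{Introduction}

\paragraph{Background}
An occupation measure records where a process has been and forgets the order of the visits. How much of the path can be recovered from it is a classical question. On the line, given that a Brownian motion was positive for a fraction $a$ of the time interval $[0,1]$, its endpoint is positive with probability $a$ \cite{PY}. For the law of a one-dimensional path given all of its local times, see \cite{Aldous,WY}.

Pemantle, Peres, Pitman and Yor \cite{PPPY} studied the analogue in $\R^d$. The sign is replaced by the direction $\Theta_t=W_t/|W_t|$, and the observation is the occupation measure $\mu$ of $\Theta$ on the unit sphere. They showed that $\P[\Theta_1\in A\mid\mu(A)]=\mu(A)$ for each Borel set $A$. They also proved that, for $d\ge3$, the whole measure $\mu$ nevertheless determines the range and the endpoint of $W$. For $d=2$ they obtained only that the conditional law of $\Theta_1$ given $\mu$ is not $\mu$, and they {\bf conjectured that $\Theta_1$ cannot be recovered from $\mu$}. We are not aware of later progress on the conjecture.

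The planar case does look different. The path winds around the origin infinitely often, so $\mu$ superposes infinitely many visits to every direction, made at different and unobserved distances.

\paragraph{Main results}
We show that the conjecture is false. In the plane, $\mu$ determines the full two-dimensional occupation measure, the range, and the endpoint $W_1$ itself.

Our argument has a parallel in the work of Fan and Roch \cite{FR} on reconstructing the root state of a Markov chain on a tree, which builds on \cite{GS}. There, every leaf is a noisy observation of the hidden state, and the observations are correlated. Their idea is to select a large {\bf well-spread} family of leaves, meaning one whose average pairwise overlap is small, and to bound the variance of an empirical average by this {\bf spread}. It then remains to check that the limiting averages identify the hidden state.

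Our proof has similar steps, with frequencies in place of leaves. The hidden object is the distance to the origin. Each high Fourier coefficient of $\mu$ gives one observation of it, whose noise is of constant order however high the frequency. Two such observations overlap only while their phases stay aligned, which is a short time if the frequencies are far apart. Averaging over a well-spread set of frequencies therefore recovers the occupation measure of $\Theta$ weighted by $|W|^2$. The crucial point is that this step can be iterated. It yields the weights $|W|^4,|W|^6,\ldots$, and together these identify the planar occupation measure. No tree appears in our proofs; we state our variance bound in the language of spread from \cite{FR}.

Several other ideas have earlier sources. That the roughness of an occupation density carries information is familiar from the quadratic variation of local time in the space variable \cite{BY,Perkins}. Averages of products of Fourier coefficients are used to estimate volatility in \cite{MM}, where the path is observed in its time order. To pass from the range to the endpoint we use cut points, as is done for higher dimensions in \cite{PPPY}. That step rests on results of Burdzy \cite{B89} and of Burdzy and Lawler \cite{BL}, and we claim no novelty for its method.

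\paragraph{Organization}
Sections~\ref{sec:defs} and~\ref{sec:results} contain the definitions and the main statements. Section~\ref{sec:spread} introduces the spread of a set of frequencies, and Section~\ref{sec:imposs} shows what cannot be reconstructed. The range is reconstructed in Section~\ref{sec:range}, where the error bound is also proved, and the endpoint in Section~\ref{sec:end}. Appendix~\ref{sec:scalar} treats general scalar observations.

\subsection{Basic definitions}\label{sec:defs}

\paragraph{Occupation measures}
Let $W=(W_t)_{0\le t\le1}$ be a standard Brownian motion in $\R^d$, $d\ge2$, with $W_0=0$. Let $(\F_t)$ be its completed filtration and $p_t$ the heat kernel. Almost surely $W_t\neq0$ for all $t>0$, and we write
\[
R_t=|W_t|,\qquad \Theta_t=W_t/R_t,\qquad
\mu=\int_0^1\delta_{\Theta_t}\,dt,\qquad \nu=\int_0^1\delta_{W_t}\,dt .
\]
For a set of times $I$, we write $WI=\{W_t:t\in I\}$. The range $K=W[0,1]$ is the support of $\nu$.

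\paragraph{Reconstruction}
\begin{definition}[Determined]
A random element $\xi$ of a Polish space is {\em determined by} $\mu$ if $\xi=\Phi(\mu)$ almost surely for some Borel map $\Phi$.
\end{definition}

\begin{question}
Which features of $W$ are determined by $\mu$? In particular, is $\Theta_1$ determined by $\mu$ when $d=2$?
\end{question}

\paragraph{Basic setup in the plane}
When $d=2$ we identify $\R^2$ with $\C$, so that $\Theta_t$ is a complex number of modulus one. For integers $j\ge0$ and $n\in\Z$, define the {\em angular moments}
\[
a_j(n)=\int_0^1R_t^{2j}\,\Theta_t^{\,n}\,dt .
\]
The numbers $a_0(n)$ are the Fourier coefficients of $\mu$, so they are observed. The moments with $j\ge1$ are hidden.

We write $\|\cdot\|_p$ for the norm of $L^p(\P)$. Constants $C$ may change from line to line, and subscripts indicate what they depend on.

\subsection{Statements of main results}\label{sec:results}

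\begin{theorem}[Reconstruction: necessary and sufficient conditions]\label{thm:1}
Let $d\ge2$. The occupation measure $\nu$ and the range $K$ are determined by $\mu$. For $t\in(0,1]$, the position $W_t$ is determined by $\mu$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(a)] {\em (Endpoint)} $t=1$.
\item[(b)] {\em (No double points)} $d\ge4$.
\end{enumerate}
\end{theorem}

\noindent The main content is the case $d=2$, $t=1$, which disproves the conjecture of \cite{PPPY}. For $d\ge3$, the reconstruction of the range and of the endpoint is due to \cite{PPPY}. We obtain it again as a consequence of the planar case.

Theorem~\ref{thm:1} also gives consistent estimators from finite samples. Let $U_1,U_2,\ldots$ be independent uniform times in $[0,1]$, independent of $W$ and not observed. The empirical measure of the directions $\Theta_{U_i}$ converges to $\mu$. Hence, by martingale convergence, $\E[W_1\mid\Theta_{U_1},\ldots,\Theta_{U_m}]\to W_1$ almost surely.

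The reconstruction of $\nu$ is an explicit recursion in $j$. For a finite nonempty set $\Lambda$ of positive integers, let
\begin{equation}\label{eq:estimator}
\widehat a^{\,\Lambda}_{j+1}(k)=\frac1{|\Lambda|}\sum_{n\in\Lambda}\frac{n(n+k)}4\,a_j(n+k)\,\overline{a_0(n)},
\end{equation}
and let
\begin{equation}\label{eq:spread}
\spr(\Lambda)=\frac1{|\Lambda|^2}\sum_{\substack{n,m\in\Lambda\\ n\ne m}}|n-m|^{-1/2}.
\end{equation}

\begin{theorem}[Reconstruction: error bound]\label{thm:2}
Let $d=2$, $j\ge0$ and $k\in\Z$. If every element of $\Lambda$ is larger than $2|k|$, then
\[
\E\left|\widehat a^{\,\Lambda}_{j+1}(k)-a_{j+1}(k)\right|^2\le C_j\left(\frac1{|\Lambda|}+\spr(\Lambda)\right).
\]
\end{theorem}

\noindent The form of~\eqref{eq:estimator} can be guessed from a toy model.

\begin{example}[Frozen radius]
Replace $W$ by a Brownian motion on a circle of unknown radius $r$. Then $\E[\Theta_{s+u}^n\overline{\Theta_s^n}]=e^{-n^2u/(2r^2)}$, so that
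\[
\E|a_0(n)|^2=2\int_0^1(1-u)\,e^{-n^2u/(2r^2)}\,du\sim\frac{4r^2}{n^2},\qquad n\to\infty .
\]
Thus $n^2|a_0(n)|^2/4$ is a noisy observation of $r^2$: a more distant particle turns more slowly and leaves a rougher histogram. Theorem~\ref{thm:2} with $j=k=0$ says that, for planar Brownian motion, averages of these observations converge to the random variable $\int_0^1R_t^2\,dt$.
\end{example}

\section{Spread}\label{sec:spread}

In \cite{FR}, the overlap of two leaves is the length of the path from the root that they share. The overlap of two frequencies $n$ and $m$ is governed by how quickly their relative phase $\Theta^{n-m}$ is forgotten. The next lemma quantifies this.

\begin{lemma}[Loss of phase]\label{lem:phase}
Let $d=2$, $q\ge0$, $l\in\Z\setminus\{0\}$ and $0\le s<t\le1$. Then
\[
\left|\E\left[R_t^q\,\Theta_t^l\,\middle|\,\F_s\right]\right|\le\frac{C_q\,(1+R_s)^{q+1}}{|l|\sqrt{t-s}} .
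\]
\end{lemma}

\begin{proof}
Let $\eta=t-s$ and $w=W_s$, and write $z=re^{i\theta}$. The conditional expectation equals $\int r^qe^{il\theta}p_\eta(z-w)\,dz$. We integrate by parts in $\theta$. Since
\[
|\partial_\theta\, p_\eta(z-w)|\le|z|\,\frac{|z-w|}{\eta}\,p_\eta(z-w),
\]
the integral has modulus at most
\[
\frac1{|l|\sqrt\eta}\,\E\left[\,|w+\sqrt\eta\,G|^{q+1}\,|G|\,\right],
\]
where $G$ is a standard planar Gaussian vector and $w$ is held fixed. As $\eta\le1$, the claim follows.
\end{proof}

We will apply the lemma with $t-s=1/|n-m|$. This produces the weight $|n-m|^{-1/2}$ in~\eqref{eq:spread}.

\begin{definition}[Well-spread set]
A finite nonempty set $\Lambda$ of positive integers is {\em well-spread} if $\spr(\Lambda)\le1/|\Lambda|$.
\end{definition}

\noindent On a well-spread set, Theorem~\ref{thm:2} gives the rate that independent observations would give. Any $N$ frequencies at mutual distance at least $N^2$ form a well-spread set, because each term in~\eqref{eq:spread} is then at most $1/N$. We will use
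\begin{equation}\label{eq:LambdaN}
\Lambda_N=\{N^2,2N^2,\ldots,N^3\}.
\end{equation}
The supply of arbitrarily many widely separated frequencies plays the role that the big bang condition plays in \cite{FR}.

\section{Impossibility of reconstruction}\label{sec:imposs}

We first dispose of the {\em only if} part of Theorem~\ref{thm:1}. The obstruction is the familiar one: a loop can be run backwards without changing the occupation measure. To turn this into a proof, we show that paths with a prescribed loop have a law that overlaps with Wiener measure. This uses the standard second moment bound for intersection local time; see \cite{GHR}.

\begin{prop}[Intermediate positions]\label{prop:imposs}
If $d\in\{2,3\}$ and $t\in(0,1)$, then $W_t$ is not determined by $\nu$, and hence not by $\mu$.
\end{prop}

\begin{proof}
Fix nondegenerate compact intervals $I\subset(0,t)$ and $J\subset(t,1)$, and let $b>0$ be the distance between them. For $(s,u)\in I\times J$, let $\P_{s,u}$ be the law of $W$ conditioned on $W_s=W_u$. Under this law the path on $[s,u]$ is a Brownian bridge. Define a finite measure on paths by
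\[
\mathbb M=\iint_{I\times J}p_{u-s}(0)\,\P_{s,u}\,ds\,du .
\]

We claim that $\mathbb M\ll\P$. Let $L_\epsilon=\iint_{I\times J}p_\epsilon(W_u-W_s)\,ds\,du$. For bounded continuous $F$, the function $x\mapsto\E[F(W)\mid W_u-W_s=x]$ is bounded and continuous. Therefore $\E[L_\epsilon F(W)]\to\mathbb M(F)$ as $\epsilon\to0$.

Next, take $(s,u)$ and $(s',u')$ in $I\times J$ and put $\Delta=|s-s'|+|u-u'|$. In each coordinate, the pair $(W_u-W_s,W_{u'}-W_{s'})$ has covariance matrix
\[
\begin{pmatrix}m+x&m\\ m&m+y\end{pmatrix},\qquad m\ge b,\quad x,y\ge0,\quad x+y=\Delta .
\]
The determinant is at least $b\Delta$, so the pair has a density bounded by $(b\Delta)^{-d/2}$. This bound is integrable over $(I\times J)^2$ when $d\le3$. Hence $\sup_\epsilon\E L_\epsilon^2<\infty$, and $|\mathbb M(F)|\le C\|F\|_2$ for all bounded continuous $F$. It follows that $\mathbb M(A)\le C\sqrt{\P(A)}$ for closed sets $A$, and then for Borel sets by inner regularity. This proves the claim.

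Suppose now that $W_t=\Phi(\nu)$ almost surely. By the claim, the same identity holds $\P_{s,u}$-almost surely for almost every $(s,u)$. Reversing the path on $[s,u]$ preserves both $\P_{s,u}$ and $\nu$. So $W_{s+u-t}=\Phi(\nu)=W_t$ holds $\P_{s,u}$-almost surely. But when $s+u\ne2t$, the times $t$ and $s+u-t$ are distinct interior times of the bridge, and this event has probability zero. This is a contradiction.
\end{proof}

\section{Consistent reconstruction of the range}\label{sec:range}

Throughout this section $d=2$. Our goal is the following.

\begin{prop}[Reconstruction of the occupation measure]\label{prop:range}
There is a set $\Omega_1$ of planar paths, of Wiener measure one, such that two paths in $\Omega_1$ with the same $\mu$ have the same $\nu$.
\end{prop}

\subsection{Martingale approximation}

Define real processes $\beta$ and $\gamma$ by $\beta_t+i\gamma_t=\int_0^t\overline{\Theta_s}\,dW_s$. By L\'evy's characterization they are standard Brownian motions. They drive the radial and the tangential motion, respectively. Let
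\[
Z_t^{j,n}=\int_0^tR_s^{2j+1}\,\Theta_s^{\,n}\,d\gamma_s .
\]
The modulus of the integrand does not depend on $n$. So the Burkholder--Davis--Gundy inequality gives, uniformly in $n$,
\begin{equation}\label{eq:bdg}
\left\|Z_t^{j,n}-Z_s^{j,n}\right\|_4\le C_j\sqrt{t-s},\qquad 0\le s\le t\le1 .
\end{equation}

\begin{lemma}[High frequencies are martingales]\label{lem:ito}
For $j\ge0$ and $n\ge1$,
\[
\left\|\frac n2\,a_j(n)-iZ_1^{j,n}\right\|_4\le\frac{C_j}n .
\]
\end{lemma}

\begin{proof}
Let $\alpha=2j+2$ and $f(re^{i\theta})=r^\alpha e^{in\theta}$. Away from the origin, $f$ is smooth and $\Delta f=(\alpha^2-n^2)\,r^{2j}e^{in\theta}$. Apply It\^o's formula on $[\epsilon,1]$, where the path avoids the origin, and let $\epsilon\to0$. We obtain
\[
f(W_1)=\alpha\int_0^1R_t^{2j+1}\Theta_t^n\,d\beta_t+in\,Z_1^{j,n}+\frac{\alpha^2-n^2}2\,a_j(n).
\]
Rearranging,
\[
\frac{n^2}2\,a_j(n)-in\,Z_1^{j,n}=\frac{\alpha^2}2\,a_j(n)+\alpha\int_0^1R_t^{2j+1}\Theta_t^n\,d\beta_t-f(W_1).
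\]
Each term on the right is bounded in $L^4$ uniformly in $n$. Dividing by $n$ completes the proof.
\end{proof}

Fix $j$ and $k$ for the rest of the section. The bracket of $Z^{j,n+k}$ and $\overline{Z^{0,n}}$ at time $1$ is
\[
\int_0^1R_t^{2j+1}\Theta_t^{n+k}\cdot R_t\,\Theta_t^{-n}\,dt=a_{j+1}(k).
\]
This is the hidden moment that we want, and it does not depend on $n$. Integration by parts gives
\begin{equation}\label{eq:product}
Z_1^{j,n+k}\,\overline{Z_1^{0,n}}=a_{j+1}(k)+M_n,\qquad M_n=\int_0^1\xi_t^n\,d\gamma_t,
\end{equation}
where
\begin{equation}\label{eq:xi}
\xi_t^n=Z_t^{j,n+k}\,R_t\,\Theta_t^{-n}+\overline{Z_t^{0,n}}\,R_t^{2j+1}\,\Theta_t^{n+k}.
\end{equation}
So every frequency $n$ observes the same quantity, with noise $M_n$.

\subsection{Variance bound}

The next lemma is the counterpart of the covariance estimate in \cite[Lemma 5]{FR}. There, one conditions on the state at the point where two lineages separate. Here, we condition on the path at a slightly earlier time, so that the two phases have time to separate.

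\begin{lemma}[Covariance bound]\label{lem:cov}
For distinct integers $n,m>2|k|$,
\[
\E|M_n|^2\le C_j\qquad\text{and}\qquad\left|\E\left[M_n\overline{M_m}\right]\right|\le C_j\,|n-m|^{-1/2}.
\]
\end{lemma}

\begin{proof}
By It\^o's isometry, $\E[M_n\overline{M_m}]=\int_0^1\E[\xi_t^n\overline{\xi_t^m}]\,dt$, and likewise when $m=n$. The first bound follows from~\eqref{eq:bdg} and H\"older's inequality.

For the second bound, expand the product using~\eqref{eq:xi}. This writes $\E[\xi_t^n\overline{\xi_t^m}]$ as a sum of four terms of the form
\[
T(t)=\E\left[U_t\,V_t\,R_t^q\,\Theta_t^l\right].
\]
In each term, $U$ and $V$ are among the martingales $Z^{j,\cdot}$, $Z^{0,\cdot}$ and their conjugates, $q\in\{2,\,2j+2,\,4j+2\}$, and
\[
l\in\{\pm(n-m),\ \pm(n+m+k)\}.
\]
Since $n,m>2|k|$, we have $|l|\ge|n-m|$ in all four cases.

Let $\eta=1/|n-m|\le1$. We always have $|T(t)|\le C_j$, so the times $t\le\eta$ contribute at most $C_j\eta$ to the integral. For $t>\eta$, put $s=t-\eta$. By~\eqref{eq:bdg}, $\|U_tV_t-U_sV_s\|_2\le C_j\sqrt\eta$. Conditioning on $\F_s$ and applying Lemma~\ref{lem:phase}, we get
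\begin{align*}
|T(t)|&\le\|U_tV_t-U_sV_s\|_2\,\|R_t^q\|_2+\E\left[\,|U_sV_s|\,\left|\E[R_t^q\Theta_t^l\mid\F_s]\right|\,\right]\\
&\le C_j\sqrt\eta+\frac{C_j}{|l|\sqrt\eta}\ \le\ C_j\,|n-m|^{-1/2}.
\end{align*}
Integrating over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $n>2|k|$, so that $n+k>n/2$. By Lemma~\ref{lem:ito}, together with~\eqref{eq:bdg} and~\eqref{eq:product},
\[
\frac{n(n+k)}4\,a_j(n+k)\,\overline{a_0(n)}=a_{j+1}(k)+M_n+e_n,\qquad\|e_n\|_2\le\frac{C_j}n .
\]
By Jensen's inequality,
\[
\E\left|\frac1{|\Lambda|}\sum_{n\in\Lambda}e_n\right|^2\le\frac1{|\Lambda|}\sum_{n\ge1}\frac{C_j}{n^2}\le\frac{C_j}{|\Lambda|}.
\]
By Lemma~\ref{lem:cov} and the definition of the spread,
\[
\E\left|\frac1{|\Lambda|}\sum_{n\in\Lambda}M_n\right|^2\le C_j\left(\frac1{|\Lambda|}+\spr(\Lambda)\right).
\]
The two estimates together give the theorem.
\end{proof}

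\subsection{Proof of Proposition~\ref{prop:range}}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Apply Theorem~\ref{thm:2} to the well-spread sets~\eqref{eq:LambdaN}, with $N$ running through the powers of $2$. The mean square errors are at most $C_j/N$ once $N^2>2|k|$, so they are summable. Hence there is a set $\Omega_1$ of full measure on which the path does not return to $0$ and
\begin{equation}\label{eq:recursion}
a_{j+1}(k)=\lim_{N=2^r\to\infty}\widehat a^{\,\Lambda_N}_{j+1}(k)\qquad\text{for all }j\ge0,\ k\in\Z .
\end{equation}

Take two paths in $\Omega_1$ with the same $\mu$. They have the same sequence $a_0(\cdot)$. The right side of~\eqref{eq:recursion} involves only $a_j(\cdot)$ and $a_0(\cdot)$. By induction, the two paths have the same $a_j(\cdot)$ for every $j$.

Let $L$ bound the modulus of both paths. By the Stone--Weierstrass theorem, the functions $r^{2j}e^{ik\theta}$ span a dense subspace of the continuous functions on $[0,L]\times S^1$. So the two paths have the same occupation measure of $(R,\Theta)$, and therefore the same $\nu$.
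\end{proof}

\section{Reconstruction of the endpoint}\label{sec:end}

It remains to locate $W_1$ inside the range. We take $d=2$ until Section~\ref{sec:proof1}.

\begin{definition}[Tip]
A point $x$ of a compact connected set $K$ is a {\em tip} of $K$ if, for every $\epsilon>0$, there are compact sets $A$ and $B$ such that $K=A\cup B$, the intersection $A\cap B$ is a single point, $x\in A\setminus B$, and $\mathrm{diam}\,A<\epsilon$.
\end{definition}

\begin{prop}[The endpoint is a tip]\label{prop:tip}
Almost surely, $W_1$ is the only tip of $W[0,1]$ other than $0$.
\end{prop}

A time $t\in(a,b)$ is a {\em cut time of $W$ on $[a,b]$} if $W[a,t)\cap W(t,b]=\emptyset$. We use two published results.

\begin{itemize}
\item {\bf Cut times} (Burdzy \cite{B89,B95}; see also \cite{Lawler}). Almost surely, planar Brownian motion has a cut time on $[0,1]$.

\item {\bf The exponent $\xi(2,2)$} (Lawler, Schramm and Werner \cite{LSW2,LSW3}). Start four independent planar Brownian motions uniformly on the unit circle, and stop them on the circle of radius $L$. The probability that the union of the first two paths is disjoint from the union of the last two is $L^{-35/12+o(1)}$ as $L\to\infty$.
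\end{itemize}

\noindent Lemmas~\ref{lem:cut} and~\ref{lem:loop} below are essentially contained in \cite{B89} and \cite{BL}, respectively. We derive the exact forms that we need from these two results.

\subsection{Cut times near the endpoint}

\begin{lemma}[Accumulation of cut times]\label{lem:cut}
Almost surely, the cut times of $W$ on $[0,1]$ accumulate at $1$.
\end{lemma}

\begin{proof}
By time reversal, it suffices to prove accumulation at $0$. For $T\le1$, let $E_T$ be the event that the cut times on $[0,T]$ accumulate at $0$. Events asserting the existence of a cut time in an interval are projections of Borel sets, so $E_T\in\F_T$. The event $E_T$ increases as $T$ decreases, and by scaling its probability does not depend on $T$. By Blumenthal's law, this probability is $0$ or $1$.

Suppose it is $0$. Then, for some $\epsilon\in(0,1/3)$, the following two independent events have positive probability:
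\begin{itemize}
\item there is no cut time of $W$ on $[0,1/3]$ in $(0,\epsilon]$;
\item there is no cut time of $W$ on $[2/3,1]$ in $[1-\epsilon,1)$.
\end{itemize}
Condition on the increments of $W$ within $[0,1/3]$ and within $[2/3,1]$, and assume that both events occur. Almost surely the complement of $W[0,\epsilon]$ has a bounded component $G$, and $v=W_1-W_{1-\epsilon}$ is nonzero. The set $\{z\in G:z+v\notin\overline G\}$ is open and nonempty. The increment $W_{2/3}-W_{1/3}$ still has a positive density, so $W_{1-\epsilon}$ falls in this set with positive conditional probability.

When it does, the connected set $W[1-\epsilon,1]$ meets $\partial G\subset W[0,\epsilon]$. Then no time in $(\epsilon,1-\epsilon)$ is a cut time on $[0,1]$, and the two events exclude all other times. So with positive probability there is no cut time on $[0,1]$, contradicting Burdzy's theorem.
\end{proof}

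\subsection{Absence of pendant loops}

\begin{lemma}[No pendant loops]\label{lem:loop}
Almost surely, there are no times $0<\sigma\le u<v\le\tau<1$ such that $W_\sigma=W_u=W_v=W_\tau$ and
\[
W(u,v)\cap\big(W[0,\sigma)\cup W(\tau,1]\big)=\emptyset .
\]
\end{lemma}

\begin{proof}
It suffices to fix $\eta>0$ and to exclude such times with $\sigma\ge2\eta$, $\tau\le1-2\eta$ and $v-u\ge4\eta$. We proceed in three steps.

\smallskip\noindent{\bf Step 1: Non-intersection.}
Let $B^1,\ldots,B^4$ be independent planar Brownian motions on $[0,\eta]$, started at $0$. Let $Q(\epsilon)$ be the supremum, over $|x_1|,\ldots,|x_4|\le\epsilon$, of the probability that the ranges of $x_1+B^1$ and $x_2+B^2$ both avoid the ranges of $x_3+B^3$ and $x_4+B^4$.

Extend the four motions to all times. Each first hits the circle of radius $2\epsilon$ at a point whose density, relative to the uniform law, is at most $3$. Each reaches the circle of radius $r=\epsilon^{1/10}$ before time $\eta$, except with probability at most $Ce^{-c\eta/r^2}$. Applying the strong Markov property and the value of $\xi(2,2)$, we get for small $\epsilon$
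\begin{equation}\label{eq:Q}
Q(\epsilon)\le3^4\left(\frac r{2\epsilon}\right)^{-35/12+o(1)}+4Ce^{-c\eta/r^2}\le C_\eta\,\epsilon^{5/2},
\end{equation}
because $\frac9{10}\cdot\frac{35}{12}>\frac52$.

\smallskip\noindent{\bf Step 2: Discretization.}
Let $N$ be a large integer and $\epsilon=N^{-12/25}$. Consider multiples of $1/N$ satisfying
\[
\eta\le\sigma'<u'<v'<\tau'\le1-\eta,\qquad v'-u'\ge3\eta .
\]
Call such a quadruple {\em bad} if the three increments
\[
D_1=W_{u'}-W_{\sigma'},\qquad D_2=W_{v'}-W_{u'},\qquad D_3=W_{\tau'}-W_{v'}
\]
have modulus at most $\epsilon$, and
\[
\big(W[\sigma'-\eta,\sigma']\cup W[\tau',\tau'+\eta]\big)\cap\big(W[u',u'+\eta]\cup W[v'-\eta,v']\big)=\emptyset .
\]
Suppose that times $\sigma,u,v,\tau$ as above exist. Take for $\sigma'$ and $v'$ the nearest grid points strictly below $\sigma$ and $v$. Take for $u'$ and $\tau'$ the nearest grid points strictly above $u$ and $\tau$. The path is almost surely H\"older continuous with exponent $0.49>12/25$, so this quadruple is bad for all large $N$. By Fatou's lemma, it is enough to show that the expected number of bad quadruples tends to $0$.

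\smallskip\noindent{\bf Step 3: First moment.}
Fix a quadruple. For $t\in[0,\eta]$, set
\begin{align*}
B^1_t&=W_{\sigma'-t}-W_{\sigma'},&B^2_t&=W_{\tau'+t}-W_{\tau'},\\
B^3_t&=W_{u'+t}-W_{u'},&B^4_t&=W_{v'-t}-W_{v'} .
\end{align*}
These four Brownian motions, together with $D_1$, $D_3$ and $W_{v'-\eta}-W_{u'+\eta}$, are independent. The last increment spans a time of at least $\eta$. So, given $B^1,\ldots,B^4,D_1,D_3$, the variable $D_2$ has a density bounded by $1/(2\pi\eta)$.

Relative to $W_{u'}$, the four strands start at $-D_1$, $D_2+D_3$, $0$ and $D_2$. For a bad quadruple, all these points have modulus at most $2\epsilon$. Integrating over the value of $D_2$, we find that the quadruple is bad with probability at most
\[
\P[|D_1|\le\epsilon]\ \P[|D_3|\le\epsilon]\ \frac{\epsilon^2}{2\eta}\,Q(2\epsilon)
\le\frac{\epsilon^2}{u'-\sigma'}\cdot\frac{\epsilon^2}{\tau'-v'}\cdot C_\eta\,\epsilon^{9/2},
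\]
by~\eqref{eq:Q}. Now sum over $\sigma'$ and $\tau'$, and then over the at most $N^2$ pairs $(u',v')$. The expected number of bad quadruples is at most
\[
C_\eta\,N^4(1+\log N)^2\,\epsilon^{17/2}=C_\eta\,N^{-2/25}(1+\log N)^2,
\]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tip}]
Points are polar, so by time reversal $W_1\notin W[0,1)$ almost surely. In particular $W_1\ne0$. If $t$ is a cut time, the sets $A=W[t,1]$ and $B=W[0,t]$ meet only in $W_t$, and $W_1\in A\setminus B$. By Lemma~\ref{lem:cut}, $A$ can be made arbitrarily small. Hence $W_1$ is a tip.

Conversely, suppose that $x=W_r$ is a tip different from $0$ and $W_1$. Choose $A$ and $B$ as in the definition, with $A$ so small that it contains neither $0$ nor $W_1$. Write $A\cap B=\{z\}$. The sets $A\setminus\{z\}$ and $B\setminus\{z\}$ are disjoint and relatively open in $K$, and they cover $K\setminus\{z\}$. So the path can pass from one to the other only through $z$. In particular, it visits $z$ both before and after time $r$.

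Let $\sigma$ and $\tau$ be the first and last visits to $z$. Let $(u,v)$ be the component of $\{t:W_t\ne z\}$ that contains $r$. Then $0<\sigma\le u<v\le\tau<1$, and
\[
W(u,v)\subset A\setminus\{z\},\qquad W[0,\sigma)\cup W(\tau,1]\subset B\setminus\{z\}.
\]
By Lemma~\ref{lem:loop}, this almost surely does not happen.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

As in \cite[Lemma 3]{FR}, we reduce reconstruction to a statement about pairs.

\begin{lemma}[Reduction to pairs]\label{lem:pairs}
Let $\xi$ and $\zeta$ be Borel functions of the path, with values in Polish spaces. Suppose there is a set $\Omega_0$ of Wiener measure one such that any two paths in $\Omega_0$ with the same $\zeta$ have the same $\xi$. Then $\xi$ is determined by $\zeta$.
\end{lemma}

\begin{proof}
Given $\zeta$, draw two paths independently from the conditional law of $W$. Each is a Brownian motion, so almost surely both lie in $\Omega_0$. They have the same $\zeta$, and hence the same $\xi$. Thus the conditional law of $\xi$ given $\zeta$ is almost surely a point mass. Its location is a Borel function of $\zeta$.
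\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
First let $d=2$. Let $\Omega_0\subset\Omega_1$ be a set of full measure on which the conclusion of Proposition~\ref{prop:tip} holds. Two paths in $\Omega_0$ with the same $\mu$ have the same $\nu$, by Proposition~\ref{prop:range}. They therefore have the same range, the same tips, and the same endpoint. By Lemma~\ref{lem:pairs}, $\nu$, $K$ and $W_1$ are determined by $\mu$.

Now let $d\ge3$. For orthonormal vectors $e$ and $e'$, the process $\langle W,e\rangle+i\langle W,e'\rangle$ is a planar Brownian motion. Its direction is a function of $\Theta$, so its angular occupation measure is an image of $\mu$. By the planar case, $\mu$ determines $\langle W_1,e\rangle$ and the image of $\nu$ under $\langle\cdot,e\rangle$. Let $e$ range over a countable dense set of unit vectors. Then $\mu$ determines $W_1$ and the characteristic function of $\nu$, hence also $\nu$ and $K$.

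If $d\ge4$, the path is almost surely injective \cite{DEK}. Two injective paths from $0$ with the same $\nu$ trace the same arc, so they differ by an increasing time change. This time change preserves Lebesgue measure, so it is the identity. By Lemma~\ref{lem:pairs}, every $W_t$ is determined by $\mu$.

The remaining cases, $d\in\{2,3\}$ and $t\in(0,1)$, are covered by Proposition~\ref{prop:imposs}.
\end{proof}

\appendix

\section{An application: scalar observations}\label{sec:scalar}

The method is not tied to the angle. Let $d\ge2$, and let $\phi:\R^d\to\R$ be smooth with $\nabla\phi\ne0$ everywhere. Suppose that we observe only the histogram $\mu_\phi=\int_0^1\delta_{\phi(W_t)}\,dt$. Define
\[
\phi_0=\phi,\qquad\phi_{j+1}=\nabla\phi\cdot\nabla\phi_j .
\]
These are the derivatives of $\phi$ along its own gradient flow, as in the observability conditions of control theory. Requiring them to separate points plays the role of initial-state identifiability in \cite{FR}.

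\begin{theorem}[Reconstruction from one histogram]\label{thm:3}
For every $j$, the occupation measure of $(\phi_0,\ldots,\phi_j)(W)$ is determined by $\mu_\phi$. If the functions $\phi_j$, $j\ge0$, separate the points of $\R^d$, then $\nu$, $K$ and $W_1$ are determined by $\mu_\phi$.
\end{theorem}

\begin{example}[One histogram in any dimension]
Let $\phi(x)=\sum_{r=1}^dy_r$, where $y_r=\exp(2^rx_r)$. By induction,
\[
\phi_j(x)=j!\sum_{r=1}^d4^{-r}\,(4^ry_r)^{j+1}.
\]
Up to the factorials, these are the moments of positive order of the measure $\sum_r4^{-r}\delta_{4^ry_r}$ on $(0,\infty)$, so they determine that measure. The weights $4^{-r}$ have distinct subset sums, so the measure determines every $y_r$. Hence Theorem~\ref{thm:3} applies. Some hypothesis on $\phi$ is needed: the histogram of $\phi(x)=x_1$ is independent of the other coordinates of the path.
\end{example}

For a smooth real function $\psi$ and a complex weight $g$, write
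\[
A_g(n)=\int_0^1g(W_t)\,e^{in\psi(W_t)}\,dt .
\]

\begin{lemma}[General variance bound]\label{lem:general}
Let $g$ and $h$ be smooth, with compact support in $\{\nabla\psi\ne0\}$. For every finite nonempty set $\Lambda$ of positive integers,
\[
\E\left|\frac1{|\Lambda|}\sum_{n\in\Lambda}\frac{n^2}4A_g(n)\overline{A_h(n)}-\int_0^1\frac{g\bar h}{|\nabla\psi|^2}(W_t)\,dt\right|^2\le C_{g,h,\psi}\left(\frac1{|\Lambda|}+\spr(\Lambda)\right).
\]
\end{lemma}

\begin{proof}
Put $u_g=g/|\nabla\psi|^2$ and $b=\nabla u_g\cdot\nabla\psi+\frac12u_g\Delta\psi$, and let
\[
Z_t^{g,n}=\int_0^t\big(u_g\,e^{in\psi}\,\nabla\psi\big)(W_s)\cdot dW_s .
\]
These martingales satisfy~\eqref{eq:bdg}. It\^o's formula for $u_ge^{in\psi}$ gives
\[
\frac{n^2}2A_g(n)=in\,Z_1^{g,n}+in\,A_b(n)+O(1),
\]
where the last term is bounded in $L^4$ uniformly in $n$. In particular $\|A_g(n)\|_4\le C/n$. The weight $b$ satisfies the same hypotheses as $g$, so also $\|A_b(n)\|_4\le C/n$. Therefore
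\[
\left\|\frac n2A_g(n)-iZ_1^{g,n}\right\|_4\le\frac Cn,
\]
which replaces Lemma~\ref{lem:ito}.

The bracket of $Z^{g,n}$ and $\overline{Z^{h,n}}$ at time $1$ is the integral in the statement. Define $M_n$ as in~\eqref{eq:product}, by subtracting this bracket from $Z_1^{g,n}\overline{Z_1^{h,n}}$. Then $\E[M_n\overline{M_m}]$ is the time integral of four terms
\[
\E\left[U_tV_t\,c(W_t)\,e^{il\psi(W_t)}\right],\qquad|l|\in\{|n-m|,\ n+m\}.
\]
Here $U$ and $V$ are among the martingales $Z$ and their conjugates. The function $c$ is smooth, has compact support in $\{\nabla\psi\ne0\}$, and does not depend on $n$ or $m$.

Let $X=\nabla\psi/|\nabla\psi|^2$, so that $X\cdot\nabla e^{il\psi}=il\,e^{il\psi}$. For $l\ne0$ and $\eta\le1$, integration by parts gives
\[
\left|\int c(z)\,e^{il\psi(z)}\,p_\eta(z-w)\,dz\right|\le\frac1{|l|}\int\big|\mathrm{div}\big(c\,p_\eta(\cdot-w)\,X\big)\big|\,dz\le\frac C{|l|\sqrt\eta},
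\]
which replaces Lemma~\ref{lem:phase}. With these two replacements, the proofs of Lemma~\ref{lem:cov} and Theorem~\ref{thm:2} apply without further change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Write $\Phi_j=(\phi_0,\ldots,\phi_j)$. For $j\ge0$ and rational $\epsilon$, let $\psi=\phi+\epsilon\phi_j$. Consider the countable family of weights
\[
g=P(\Phi_j)\,e^{im\psi}\,|\nabla\psi|^{-2l},\qquad P\text{ a monomial},\quad m\in\Z,\quad l\ge0 .
\]
Choose smooth cutoffs $\chi_r$, $r\ge1$, with compact support in $\{\nabla\psi\ne0\}$ and equal to $1$ on $\{|x|\le r,\ |\nabla\psi|\ge1/r\}$. Apply Lemma~\ref{lem:general} to the pairs $(\chi_rg,\chi_r)$ and to the sets $\Lambda_N$, with $N$ running through the powers of $2$. We obtain a single set $\Omega_0$ of full measure with the following property, for all $j$, $\epsilon$ and $g$. If $\nabla\psi$ does not vanish on the range of a path in $\Omega_0$, then
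\begin{equation}\label{eq:general-recursion}
\int_0^1\frac g{|\nabla\psi|^2}(W_t)\,dt=\lim_N\frac1N\sum_{n\in\Lambda_N}\frac{n^2}4A_g(n)\overline{A_1(n)} .
\end{equation}

Take two paths in $\Omega_0$ with the same occupation measure of $\Phi_j$, and suppose that $\nabla\psi$ vanishes on neither range. The integrals $\int_0^1g(W_t)\,dt$ agree for the two paths when $l=0$. Multiplying $g$ by $e^{in\psi}$ does not change $l$. So, by~\eqref{eq:general-recursion} and induction on $l$, the integrals agree for every $l$. Compactly supported measures are determined by their moments. Hence the two paths have the same occupation measure of $(\Phi_j,|\nabla\psi|^{-2})$, and so of $(\Phi_j,|\nabla\psi|^2)$.

For $j=0$, take $\epsilon=0$. Since $|\nabla\phi|^2=\phi_1$, the paths have the same occupation measure of $\Phi_1$.

For $j\ge1$, every sufficiently small rational $\epsilon>0$ is admissible, because the two ranges are compact. The function $\phi_1$ is a coordinate of $\Phi_j$, and
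\[
\frac{|\nabla\psi|^2-\phi_1}{2\epsilon}=\phi_{j+1}+\frac\epsilon2\,|\nabla\phi_j|^2 .
\]
Letting $\epsilon\to0$ shows that the paths have the same occupation measure of $\Phi_{j+1}$. The first assertion follows by induction on $j$ and Lemma~\ref{lem:pairs}.

If the $\phi_j$ separate points, then $x\mapsto(\phi_j(x))_{j\ge0}$ is a homeomorphism from each compact set onto its image. So $\nu$, and with it $K$, is determined by $\mu_\phi$. Finally, $\mu$ is an image of $\nu$, so Theorem~\ref{thm:1} shows that $W_1$ is determined as well.
\end{proof}

\end{document}
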